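\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem*{lemma*}{Lemma}
\numberwithin{equation}{subsection}

\newcommand{\KU}{\mathbf{K}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\BrPic}{\mathrm{BrPic}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\slone}{\mathrm{sl}_1}

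\title{Morita equivalences of $p$-groups over $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two finite $p$-groups have equivalent categories of representations over $p$-adic $K$-theory if and only if their Drinfeld centers are braided equivalent, and we list all the linear equivalences. For odd $p$, the self-equivalences form the product of $\bZ/2$ with a Brauer--Picard group. Over Morava $E$-theory of height at least two, the category determines the group. The main tool is a criterion that recognizes a module induced from a line by its endomorphism ring. As an application we answer a question of Treumann: derived equivalence of blocks in characteristic $p$ neither implies nor follows from equivalence over $K$-theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\KU_p$ be the $p$-completed complex $K$-theory spectrum, and $\KU_q$ its unramified extension with residue field $\bF_q$. We allow $q=\infty$, meaning the residue field $k=\overline{\bF}_p$, and we put $\KU=\KU_\infty$ and $W=\pi_0\KU$. For a finite group $G$, let $\Rep(G,\KU_q)$ be the $\infty$-category of perfect $\KU_q$-modules with an action of $G$. It is called $\mathrm{LMod}(\KU_q[G])^{\mathit{ft}}$ in \cite{Tr}, where Treumann proposed it as a deformation of the modular representation theory of $G$.

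The deformation has a symmetry that the classical theory lacks. When $G$ is a commutative $p$-group with Pontrjagin dual $G^\sharp$, Treumann constructed an equivalence $\Rep(G^\sharp,\KU_q)\cong\Rep(G,\KU_q)$ that exchanges the trivial and the regular module \cite[\S 3.6]{Tr}. In this paper we find all such symmetries, for all $p$-groups. They turn out to come from the Morita theory of fusion categories.

\subsection{The isomorphism problem}
\label{intro:iso}
By theorems of Roggenkamp--Scott \cite{RS} and Weiss \cite{We}, a $p$-group $G$ is determined by the ring $\bZ_p[G]$. Over $K$-theory the answer is different.

Let $\Vect_G$ be the fusion category of $G$-graded complex vector spaces. Groups $G$ and $H$ are \emph{categorically Morita equivalent} if there is an invertible $(\Vect_G,\Vect_H)$-bimodule category. Equivalently, the Drinfeld centers of $\Vect_G$ and $\Vect_H$ are braided equivalent \cite{ENO}.

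\begin{theorem*}
Let $G$ and $H$ be finite $p$-groups, and let $q\leq\infty$. The following are equivalent:
\begin{enumerate}
\item $\Rep(G,\KU_q)$ and $\Rep(H,\KU_q)$ are equivalent $\infty$-categories.
\item They are equivalent as $\KU_q$-linear $\infty$-categories.
\item $G$ and $H$ are categorically Morita equivalent.
\end{enumerate}
\end{theorem*}

The implication $(3)\Rightarrow(2)$ generalizes Treumann's construction. Its analog for equivariant Kasparov categories is a theorem of Arano, Kitamura and Kubota \cite[Th.~5.1]{AKK}. The main content of the theorem is the converse. For odd $p$, even the homotopy category determines the Drinfeld center (\S\ref{sec:homotopy}).

Condition (3) is elementary. For a subgroup $L\subset G\times H$, put $A=L\cap G$ and $B=L\cap H$. Given a bicharacter $\mu:A\times B\to\bC^*$, we call $(L,\mu)$ \emph{nondegenerate} if $L$ projects onto both $G$ and $H$, the groups $A$ and $B$ are commutative, and $\mu$ is a perfect pairing. For $\psi\in H^2(L;\bC^*)$ and $\sigma\in\Hom(L,\bZ/2)$, put
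\[
\mu_{\psi,\sigma}(a,b)=(-1)^{\sigma(a)\sigma(b)}\,\frac{\psi(a,b)}{\psi(b,a)}.
\]
The indecomposable $(\Vect_G,\Vect_H)$-bimodule categories are classified by conjugacy classes of pairs $(L,\psi)$ \cite{Os}. By Davydov's criterion, the invertible ones are those for which $(L,\mu_{\psi,0})$ is nondegenerate; see \cite{Da} and \cite[Prop.~5.2]{NR}.

\subsection{All of the symmetries}
\label{intro:all}
A \emph{line} is a representation whose underlying module is $\KU$ or $\Sigma\KU$. A \emph{monomial module} is one induced from a line on a subgroup. The classes $\psi$ and $\sigma$ above determine lines $\lambda_\psi$ and $\lambda_\sigma$ on $L$ (\S\ref{sec:lines}). Any $M\in\Rep(G\times H,\KU)$ determines a functor
\[
F_M:\Rep(H,\KU)\to\Rep(G,\KU),\qquad F_M(X)=(M\otimes X)^{hH}.
\]

\begin{theorem*}
Let $G$ and $H$ be finite $p$-groups. Up to isomorphism, the $\KU$-linear equivalences $\Rep(H,\KU)\to\Rep(G,\KU)$ are exactly the functors $F_M$ with
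\[
M=\Sigma^i\,\Ind_L^{G\times H}(\lambda_\psi\otimes\lambda_\sigma),\qquad i\in\bZ/2,\quad (L,\mu_{\psi,\sigma})\text{ nondegenerate}.
\]
The functor determines $(L,\psi,\sigma,i)$ up to conjugacy. If $p$ is odd, the group of $\KU$-linear self-equivalences of $\Rep(G,\KU)$ is
\[
\bZ/2\times\BrPic(\Vect_G).
\]
\end{theorem*}

Here $\BrPic$ is the Brauer--Picard group of \cite{ENO}, the group of invertible bimodule categories. For commutative $G$ it is the split orthogonal group of $G\times G^\sharp$. At $p=2$ the signs $\sigma$ give further symmetries. For instance $\Rep(\bZ/2,\KU)$ has twelve, of which four have $\sigma=0$.

\subsection{Recognizing monomial modules}
\label{intro:monomial}
Weiss obtained the classical result from a criterion for a lattice to be a permutation module. Our substitute looks only at the endomorphism ring.

Let $\Omega$ be an algebraic closure of $W[1/p]$. Call a $W$-algebra $\Lambda$ \emph{positive} if it is free of finite rank, $\Lambda_\Omega=\Lambda\otimes_W\Omega$ is semisimple, and there is a linear form $t:\Lambda\to W$ such that
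\begin{itemize}
\item $t(ab)=t(ba)$ and $t(1)=1$;
\item $t(e)$ is a positive element of $\bZ[1/p]$ for every nonzero idempotent $e\in\Lambda_\Omega$.
\end{itemize}
The endomorphism ring of a transitive permutation module for any $p$-group is positive (\S\ref{sec:center}).

\begin{theorem*}
Let $\Gamma$ be a finite $p$-group and let $X\in\Rep(\Gamma,\KU)$. If $[X,\Sigma X]=0$ and the $W$-algebra $[X,X]$ is positive, then $X$ is monomial.
\end{theorem*}

In the proof, duality converts $t$ into a virtual character of $\Gamma$ with nonnegative values and average $1$. Either this character is constant, and $X$ is a line, or it is supported on a subgroup of index $p$, and a Gysin sequence shows that $X$ is induced. Playing $p$-adic integrality against positivity is a method familiar from the study of units in group rings. We do not need to know whether permutation modules generate the category, the question raised by Mathew in the appendix to \cite{Tr}.

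\subsection{Higher heights}
\label{intro:height}
Barthel, Carmeli, Schlank and Yanovski have constructed a Fourier transform at every height \cite{BCSY}. At height $n\geq2$ it pairs the classifying space of a commutative $p$-group with a higher Eilenberg--MacLane space, so it does not relate two groups. We show that nothing else does.

\begin{theorem*}
Let $\bE$ be a Morava $E$-theory of height $n\geq2$ with residue field $k$, and let $G$ and $H$ be finite $p$-groups. Every $\bE$-linear equivalence $\Rep(H,\bE)\to\Rep(G,\bE)$ carries $\bE[H]$ to $\bE[G]$ or to $\Sigma\bE[G]$. Such an equivalence exists if and only if $G\cong H$.
\end{theorem*}

\subsection{Equivalences between blocks}
\label{intro:blocks}
Treumann asked whether a derived equivalence between blocks over $\bF_q$ implies an equivalence between the corresponding blocks over $\KU_q$, or conversely \cite[\S 1.11.2]{Tr}. Feng, Treumann and Yuan lifted Rouquier's equivalences for blocks of cyclic defect to the sphere spectrum \cite{FTY}. In general both implications fail. Recall that a $p$-group has a single block.

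\begin{theorem*}
\leavevmode
\begin{enumerate}
\item For every $p$ there are groups $G,H$ of order $p^5$ such that, for all $q$, $\Rep(G,\KU_q)\cong\Rep(H,\KU_q)$ but $D^b(\bF_q[G])\not\cong D^b(\bF_q[H])$.
\item There are groups $G,H$ of order $2^9$ such that $\bF_2[G]\cong\bF_2[H]$ but, for all $q$, $\Rep(G,\KU_q)\not\cong\Rep(H,\KU_q)$.
\end{enumerate}
\end{theorem*}

The groups in (2) are the counterexample of Garc\'ia-Lucas, Margolis and del R\'io to the modular isomorphism problem \cite{GMR}.

\subsection{Questions}
Our positivity argument is special to $p$-groups. What replaces the list of \S\ref{intro:all} for other blocks? At height $n\geq2$, is every self-equivalence composed of an automorphism of $G$ and a twist by a line? We prove only what is stated in \S\ref{intro:height}.

\subsection{Notation}
From now on all finite groups that act are $p$-groups. We write $Z_\Gamma(u)$ for a centralizer.

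The symbol $\bE$ denotes a Morava $E$-theory of height $n\geq1$ with residue field $k$. Thus $\bE_0=W[[u_1,\dots,u_{n-1}]]$, with maximal ideal $\fm$, and at height one $\bE=\KU$. The unit of $\Rep(\Gamma,\bE)$ is $\one$, and the dual of $X$ is $X^\vee$. We write $\Hom_\Gamma(X,Y)=(X^\vee\otimes Y)^{h\Gamma}$ for the mapping spectrum and $[X,Y]$ for its $\pi_0$. A spectrum is \emph{even} if its odd homotopy groups vanish. Induction is adjoint to restriction on both sides and obeys the Mackey formula \cite[\S 2.4]{Tr}.

Put $R_\Gamma=R(\Gamma)\otimes W$. By Atiyah's theorem \cite{At}, \cite[\S 3.1]{Tr}, the spectrum $\KU^{h\Gamma}$ is even with $\pi_0=R_\Gamma$, and transfers correspond to induction of characters. We identify the $p$-power roots of unity in $\Omega$ with those in $\bC$, so that $R_\Gamma\otimes_W\Omega$ is the ring of class functions. Let $\delta_u$ be the indicator function of the class of $u$, and $\langle-,-\rangle$ the usual inner product.

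\section{Representations of $p$-groups over Morava $E$-theory}

In this section the height is arbitrary.

\subsection{Gysin sequences}
\label{sec:gysin}
Let $C=\langle c\rangle$ have order $p$, and let $\chi$ be a faithful character of $C$. Its Euler class $x$ gives $\bE^0(BC)=\bE_0[[x]]/[p](x)$. At height one we take $x=1-\chi$.

The unit circle $S(\chi)$ has one free orbit of $0$-cells and one of $1$-cells. Let $Y\in\Rep(C,\bE)$. We may map the cofiber sequence $S(\chi)_+\to S^0\to S^\chi$ into $Y$, or smash it with $Y$. After taking fixed points, the Thom isomorphism and periodicity give exact triangles
\begin{equation}
\label{eq:gysin}
Y^{hC}\xrightarrow{x}Y^{hC}\to\Fib(1-c),\qquad \Cone(1-c)\to Y^{hC}\xrightarrow{x}Y^{hC}.
\end{equation}
Here $1-c$ is a self-map of the underlying module of $Y$. The composite $Y^{hC}\to\Fib(1-c)\to Y$ is restriction, and the composite $Y\to\Cone(1-c)\to Y^{hC}$ is the transfer. We also have
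\begin{equation}
\label{eq:wang}
0\to(\pi_{i+1}Y)_C\to\pi_i\Fib(1-c)\to(\pi_iY)^C\to0.
\end{equation}
Since $\bE_0[C]$ is local, Nakayama's lemma shows that $\pi_iY$ vanishes whenever its coinvariants do.

\begin{lemma*}
For $Y\in\Rep(\Gamma,\bE)$, the $\bE$-module $Y^{h\Gamma}$ is perfect. It is zero only if $Y$ is zero.
\end{lemma*}

\begin{proof}
A subnormal series reduces us to $\Gamma=C$. The second claim follows from \eqref{eq:gysin} and \eqref{eq:wang}.

For the first, let $V=\pi_i(Y^{hC}\otimes\bE/\fm)$. By \eqref{eq:gysin}, $V/xV$ has finite length. The ideal $\fm$ acts nilpotently on $V$, and $x^{p^n}\in\fm\,\bE^0(BC)$, so $x$ acts nilpotently. Thus $V$ has finite length. As $Y^{hC}$ is $\fm$-complete, its homotopy groups are finitely generated. As $\bE_0$ is regular, it is perfect.
\end{proof}

This argument also applies to $\KU_q$; compare \cite[Lem.~3.2]{Tr}. By the lemma each ring $[X,X]$ is finite over the complete local ring $\bE_0$. Idempotents split, so $\Rep(\Gamma,\bE)$ has the Krull--Schmidt property.

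\subsection{When the Euler class vanishes}
\label{sec:euler}

\begin{lemma*}
Let $Y\in\Rep(C,\bE)$, and suppose that $Y^{hC}$ is even and $\pi_0Y^{hC}$ has no $p$-torsion.
\begin{enumerate}
\item Suppose $x$ acts as zero on $\pi_0Y^{hC}$. Then $Y$ is even, $\pi_0Y$ has no $p$-torsion, restriction $\pi_0Y^{hC}\to(\pi_0Y)^C$ is bijective, and the transfer $\pi_0Y\to\pi_0Y^{hC}$ is surjective.
\item If $x$ acts injectively on $\pi_0Y^{hC}$, then $\pi_0Y=0$.
\end{enumerate}
\end{lemma*}

\begin{proof}
(1) The first triangle of \eqref{eq:gysin} gives $\pi_0Y^{hC}\cong\pi_0\Fib(1-c)$. So by \eqref{eq:wang}, restriction maps onto $(\pi_0Y)^C$ with kernel $(\pi_1Y)_C$.

Restriction followed by transfer is multiplication by the transfer of $1$. This element of $\bE^0(BC)$ is congruent to $p$ modulo $x$, so it acts as $p$, which is injective. Therefore restriction is injective, and $\pi_1Y=0$.

A nonzero $\bF_p[C]$-module has nonzero invariants, and $(\pi_0Y)^C$ has no $p$-torsion. So $\pi_0Y$ has none. Finally, $\pi_0Y\to\pi_0\Cone(1-c)$ is onto because $Y$ is even, and $\pi_0\Cone(1-c)\to\pi_0Y^{hC}$ is onto because $x$ acts as zero.

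(2) Now \eqref{eq:gysin} gives $\pi_{-1}\Fib(1-c)=0$, so $(\pi_0Y)_C=0$.
\end{proof}

We will take $Y=\End_{\Gamma_1}(X)$, where $X\in\Rep(\Gamma,\bE)$ and $\Gamma_1\subset\Gamma$ has index $p$. Then $C=\Gamma/\Gamma_1$ and $Y^{hC}=\End_\Gamma(X)$.

\subsection{Green's theorem}
\label{sec:green}
Green's indecomposability theorem \cite{Gr} and Higman's criterion carry over with their usual proofs.

\begin{lemma*}
Let $\Gamma_1\subset\Gamma$ be a subgroup.
\begin{enumerate}
\item If $S\in\Rep(\Gamma_1,\bE)$ is indecomposable, so is $\Ind_{\Gamma_1}^\Gamma S$.
\item If $X\in\Rep(\Gamma,\bE)$ is indecomposable and its identity map is a transfer from $\Gamma_1$, then $X\cong\Ind_{\Gamma_1}^\Gamma S$ for some $S$.
\end{enumerate}
\end{lemma*}

\begin{proof}
(1) We may assume that $\Gamma_1$ is normal with quotient $C$ of order $p$. The ring $\Lambda=[\Ind S,\Ind S]=\bigoplus_{c\in C}[S,{}^cS]$ is $C$-graded. Its noninvertible homogeneous elements span an ideal $J$. Restriction to $\Gamma_1$ carries $J$ into the radical of the endomorphism ring of $\bigoplus_c{}^cS$. Since restriction detects isomorphisms, $J$ lies in the radical of $\Lambda$. The quotient $\Lambda/J$ is either $k$ or a twisted group algebra of $C$ over $k$. The latter is isomorphic to $k[C]$, as $k$ is algebraically closed. So $\Lambda$ is local.

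(2) A transfer factors through $\Ind\,\Res\,X$, so $X$ is a summand of this module. Apply (1) and Krull--Schmidt.
\end{proof}

\section{Traces and monomial modules}

In this section and the next the height is one, and $\Rep(\Gamma)$ means $\Rep(\Gamma,\KU)$.

\subsection{Duality}
\label{sec:duality}
Every $X\in\Rep(\Gamma)$ is dualizable, so there is an $R_\Gamma$-linear trace
\[
\tr_X:[X,X]\to[\one,\one]=R_\Gamma.
\]
Put $\tau_X(a)=\langle\tr_X(a),1\rangle\in W$. Both maps are cyclically invariant.

The trace is induced by the equivariant map $X^\vee\otimes X\to\one$, so it commutes with transfers. Let $a$ be an endomorphism of $S\in\Rep(\Gamma_1)$. Then $\Ind\,a$ is the transfer of the map that is $a$ on the summand $S$ of $\Res\,\Ind\,S$ and zero on the other summands. By Frobenius reciprocity,
\begin{equation}
\label{eq:tauind}
\tau_{\Ind S}(\Ind\,a)=\tau_S(a).
\end{equation}

\begin{lemma*}
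For $X,X'\in\Rep(\Gamma)$, the pairing $[X,X']\times[X',X]\to W$ given by $(f,g)\mapsto\tau_X(gf)$ is perfect modulo torsion.
\end{lemma*}

\begin{proof}
For $Y\in\Rep(\Gamma)$, the norm identifies the $p$-completion of $Y_{h\Gamma}$ with $Y^{h\Gamma}$, by Tate vanishing \cite{GS}, \cite[Th.~0.0.1]{HL}. This gives an isomorphism $\Hom_\Gamma(Y,\one)\cong\Hom_\KU(Y^{h\Gamma},\KU)$, natural in $Y$. Let $I:R_\Gamma\to W$ be the form that corresponds to the identity of $\one$. By naturality and the universal coefficient sequence, the pairing
\[
[\one,Y]\times[Y,\one]\to R_\Gamma\xrightarrow{I}W
\]
is perfect modulo torsion.

Taking $Y=\one$ shows that $I$ generates the $R_\Gamma$-module $\Hom_W(R_\Gamma,W)$. So does $\langle-,1\rangle$, by the orthogonality relations. The two forms therefore differ by a unit of $R_\Gamma$, and we may replace $I$ by $\langle-,1\rangle$. Now take $Y=X^\vee\otimes X'$.
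\end{proof}

\subsection{The character ring}
\label{sec:center}
Let $T$ be a finite $\Gamma$-set. Then $\End_\Gamma(\KU[T])$ is even, and its $\pi_0$ is the convolution ring $K_\Gamma(T\times T)\otimes W$ \cite[\S 3.3]{Tr}. Send a bundle $\cE$ to the matrices $(\mathrm{trace}(u\mid\cE_{s,s'}))_{s,s'\in T^u}$. This gives Lusztig's isomorphism \cite[\S 2.2]{Lu}, \cite[\S 4.2]{Tr}
\[
K_\Gamma(T\times T)\otimes\Omega\cong\prod_{u}\End_{Z_\Gamma(u)}(\Omega[T^u]),
\]
where $u$ runs through representatives of the conjugacy classes.

The trace of $\cE$ is the representation $\bigoplus_s\cE_{s,s}$. Its character at $u$ is the ordinary trace of the matrix indexed by $u$. So for an idempotent $e$, the value of $\tr(e)$ at $u$ is the rank of $e$ on $\Omega[T^u]$. If $T$ is transitive then $\tau(1)=1$, and the form $\tau$ shows that the endomorphism ring of $\KU[T]$ is positive.

Let $\Delta_G=\KU[G]\in\Rep(G\times G)$ be the diagonal bimodule. Its endomorphism ring is the character ring $Z(\KU[G])$ of \cite[\S 3.8]{Tr}. Up to conjugacy, the elements of $G\times G$ with fixed points on $G$ are the $(u,u)$, and the fixed set is $Z_G(u)$. Therefore $Z(\KU[G])_\Omega$ is a product of copies of $\Omega$. Its primitive idempotents $e_{u,\rho}$ are indexed by conjugacy classes of pairs, where $u\in G$ and $\rho$ is an irreducible character of $Z_G(u)$. They satisfy
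\begin{equation}
\label{eq:weights}
\tr(e_{u,\rho})=\rho(1)^2\,\delta_{(u,u)},\qquad \tau(e_{u,\rho})=\left(\frac{\rho(1)}{|Z_G(u)|}\right)^2.
\end{equation}

\subsection{The trace of a primitive idempotent}
\label{sec:cardy}
The next lemma is a form of the Cardy condition from topological field theory.

\begin{lemma*}
Let $X\in\Rep(\Gamma)$. Suppose that $\End_\Gamma(X)$ is even and $\Lambda=[X,X]$ is free over $W$. Let $e\in\Lambda_\Omega$ be a nonzero idempotent with $e\Lambda_\Omega e=\Omega e$. Then there is a unique conjugacy class $u$ with $\delta_ue=e$, and $\tr_X(e)=m\delta_u$ for a nonzero integer $m$.
\end{lemma*}

\begin{proof}
The $\delta_u$ map to orthogonal central idempotents of $\Lambda_\Omega$ with sum $1$, which gives the first claim. By linearity, $\tr_X(e)=m\delta_u$ for some $m\in\Omega$.

Tensor the homotopy category of $\Rep(\Gamma\times\Gamma)$ with $\Omega$ and split idempotents. Let $Q$ be the image of $e\boxtimes e^\vee$ on $X\boxtimes X^\vee$. Perfect modules can be moved inside homotopy fixed points, so \S\ref{sec:gysin} gives
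\[
\End_{\Gamma\times\Gamma}(X\boxtimes X^\vee)\cong\End_\Gamma(X)\otimes_\KU\End_\Gamma(X^\vee).
\]
Hence the endomorphism ring of $Q$ is $\Omega$.

The module $\Delta_\Gamma$ is induced from the unit of the diagonal subgroup. So the space of maps $\Delta_\Gamma\to Q$ is $e\Lambda_\Omega e$, and there is a nonzero map $\eta:\Delta_\Gamma\to Q$. By \S\ref{sec:duality} there is a map $\eta':Q\to\Delta_\Gamma$ with $\eta\eta'\neq0$. Then $\eta\eta'$ is invertible, and $Q$ is an indecomposable summand of $\Delta_\Gamma$. It is therefore the image of some $e_{u',\rho}$.

The trace of the identity of $Q$ is $\tr(e)\boxtimes\tr(e^\vee)=m^2\delta_{(u,u)}$. Comparing with \eqref{eq:weights} gives $m=\pm\rho(1)$.
\end{proof}

\subsection{Nonnegative virtual characters}
\label{sec:characters}

\begin{lemma*}
Let $d$ be a virtual character of the $p$-group $\Gamma$, with nonnegative real values and $\langle d,1\rangle=1$. If $d\neq1$, there is a linear character $\chi$ of order $p$ which is constant, with value $1$ or $-1$, on the support of $d$.
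\end{lemma*}

\begin{proof}
It suffices to find a nontrivial linear character with the last property, and then take a power of it. We use induction on $|\Gamma|$. The hypotheses force $\Gamma\neq1$, so there is a central subgroup $C$ of order $p$. Write $d=\sum_{\omega\in C^\sharp}d_\omega$, where
\[
d_\omega(g)=\frac1p\sum_{c\in C}\overline{\omega(c)}\,d(gc)
\]
is the part of $d$ with central character $\omega$. Each $d_\omega$ is a virtual character, and $|d_\omega|\leq d_1$ pointwise. The function $d_1$ is a nonnegative virtual character of $\Gamma/C$ with average $1$, and its support contains that of $d$. If $d_1\neq1$, we are done by induction.

If $d_1=1$, then $d_\omega\neq0$ for some $\omega\neq1$. From $|d_\omega|\leq1$ we get $\langle d_\omega,d_\omega\rangle\leq1$. So $d_\omega=s\chi$, where $s=\pm1$ and $\chi$ is irreducible. The same bound gives $\chi(1)=1$, and $\chi$ is nontrivial on $C$. Now $d/|\Gamma|$ is a probability measure for which $\overline\chi$ has mean $s$. Since $|\chi|=1$, this forces $\chi=s$ on the support of $d$.
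\end{proof}

\subsection{Proof of the Theorem of \S\ref{intro:monomial}}
\label{sec:recognition}
We use induction on $|\Gamma|$. Let $\Lambda=[X,X]$, and let $t$ be a form that exhibits its positivity. For a nonzero idempotent $e\in\Lambda$, the number $t(e)$ is a positive element of $W\cap\bZ[1/p]=\bZ$. As $t(1)=1$, the module $X$ is indecomposable.

\subsubsection*{The character $d$}
By \S\ref{sec:duality} there is an $\epsilon\in\Lambda$ with $t(a)=\tau_X(\epsilon a)$ for all $a$. It is central, because $t$ and $\tau_X$ are both cyclically invariant. Put $d=\tr_X(\epsilon)\in R_\Gamma$. Then $\langle d,1\rangle=t(1)=1$.

Write $1=\sum_je_j$ as a sum of orthogonal primitive idempotents of $\Lambda_\Omega$. By \S\ref{sec:cardy}, $\tr_X(e_j)=m_j\delta_{u_j}$ with $m_j\in\bZ$. We have $\epsilon e_j=\epsilon_je_j$ for scalars $\epsilon_j$ that are integral over $W$. Therefore
\[
d=\sum_jn_j\delta_{u_j},\qquad n_j=\epsilon_jm_j=|Z_\Gamma(u_j)|\,t(e_j).
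\]
The first formula for $n_j$ shows that it is integral over $W$. The second shows that it is a positive element of $\bZ[1/p]$. So $n_j$ is a positive integer.

It follows that the inner product of $d$ with an irreducible character lies both in $W$ and in $\bZ[1/p,\zeta]$, where $\zeta$ is a root of unity of order $|\Gamma|$. Since $W$ is unramified, $W[1/p]\cap\bQ(\zeta)=\bQ$, and so this inner product is an integer. Thus $d$ is a virtual character to which \S\ref{sec:characters} applies.

\subsubsection*{The case $d=1$}
Each conjugacy class then occurs as $u_j$ for exactly one $j$. So each factor $\delta_u\Lambda_\Omega$ is $\Omega$, and $\Lambda$ has the same rank as $R_\Gamma$.

The composite $\one\xrightarrow{\epsilon}X^\vee\otimes X\to\one$ is $d=1$, so $X^\vee\otimes X\cong\one\oplus Y$ for some $Y$. The homotopy groups of $Y^{h\Gamma}$ are free of rank zero, and $Y=0$ by \S\ref{sec:gysin}. The underlying module of $X$ is therefore invertible, and $X$ is a line.

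\subsubsection*{The case $d\neq1$}
Let $\chi$ be as in \S\ref{sec:characters}, with kernel $\Gamma_1$ and with value $s=\pm1$ at all the $u_j$. Then $\chi e_j=se_j$ for every $j$, so the Euler class $1-\chi$ acts on $\Lambda$ as $1-s$.

Apply \S\ref{sec:euler} to $\End_{\Gamma_1}(X)$. If $s=-1$, part (2) shows that $X=0$, which is false. So $s=1$, and by part (1) the identity of $X$ is a transfer from $\Gamma_1$. By \S\ref{sec:green}, $X\cong\Ind_{\Gamma_1}^\Gamma S$ for some $S$.

It remains to check that $S$ satisfies the hypotheses of the theorem. Induction is a unital ring map $\pi_*\End_{\Gamma_1}(S)\to\pi_*\End_\Gamma(X)$, and by the Mackey formula it is a split injection of $W$-modules. So $[S,\Sigma S]=0$, and $\Lambda'=[S,S]$ is a subalgebra of $\Lambda$. The restriction of $t$ to $\Lambda'$ has the required properties.

To see that $\Lambda'_\Omega$ is semisimple, let $a$ lie in its radical. Then $ab$ is nilpotent for all $b\in\Lambda'_\Omega$. A cyclically invariant form on the semisimple algebra $\Lambda_\Omega$ kills nilpotent elements, so $\tau_S(ab)=0$ by \eqref{eq:tauind}. By \S\ref{sec:duality}, $a=0$.

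By induction $S$ is monomial, and so is $X$. \qed

\section{Study of invertible bimodules}

\subsection{Lines}
\label{sec:lines}
A class $\psi\in H^2(L;\bC^*)=H^3(L;\bZ)$ defines an action of $L$ on the category $\Vect$ of finite-dimensional complex vector spaces. Taking $K$-theory gives a line $\lambda_\psi$ \cite[\S 3.4]{Tr}. A homomorphism $\sigma:L\to\bZ/2$ defines a real one-dimensional representation, and we put $\lambda_\sigma=\Sigma^{-1}\KU\wedge S^\sigma$. Both lines are defined over $\KU_p$.

The following proof uses Rezk's logarithm, as Treumann did for cyclic and elementary abelian groups.

\begin{prop*}
Every line in $\Rep(L)$ is isomorphic to $\Sigma^i\lambda_\psi\otimes\lambda_\sigma$ for unique $i\in\bZ/2$, $\psi$ and $\sigma$.
\end{prop*}

\begin{proof}
The parity of the line determines $i$. The only $p$-power roots of unity in $W$ lie in $\{\pm1\}$, so the action of $L$ on homotopy groups determines $\sigma$. After twisting, we may assume that the line is even and $L$ acts trivially on $\pi_0$. Such lines are classified by $H^1(BL;\slone)$, where $\slone=\tau_{\geq2}\mathrm{gl}_1(\KU)$. We must show that the map $\Sigma^2H\bZ\to\slone$ given by complex line bundles induces a bijection from $H^3(L;\bZ)$ to this group.

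It is injective, because the composite to $H^3(L;\pi_2\slone)=H^3(L;W)$ is injective.

Rezk's logarithm is a map of spectra $\ell:\slone\to\tau_{\geq2}\KU$. By the formula $\ell(y)=\frac1p\log(y^p/\psi^p(y))$ of \cite[Th.~1.9]{Re}, it acts on $\pi_{2j}=W$ as $1-p^{j-1}\varphi$, where $\varphi$ is the Frobenius. This is bijective for $j\geq2$. For $j=1$ it is surjective with kernel $\bZ_p$, since $k$ is algebraically closed. So the fiber of $\ell$ is $\Sigma^2H\bZ_p$.

As $H\bZ$ is $K(1)$-acyclic, the map $\Sigma^2H\bZ\to\slone$ lifts to this fiber. The lift is the inclusion $\bZ\subset\bZ_p$ on $\pi_2$. We obtain an exact sequence
\[
H^3(L;\bZ)\to H^1(BL;\slone)\to H^1(BL;\tau_{\geq2}\KU).
\]
The last group is zero, because $\KU^1(BL)=0$ and $\KU^0(BL)$ maps onto $H^0(BL;\tau_{\leq0}\KU)=W$.
\end{proof}

Let $\lambda=\Sigma^i\lambda_\psi\otimes\lambda_\sigma$, and let $b\in L$ centralize a subgroup $A$. Then $b$ acts on $\lambda|_A$ by an element of $\pi_0\End_A(\lambda)=R_A$. This element is a linear character up to sign:
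\begin{equation}
\label{eq:commutator}
b\longmapsto(-1)^{\sigma(b)}\,\mu_{\psi,\sigma}(-,b).
\end{equation}
Indeed, $b$ acts on $\Vect$ by the identity functor, with $A$-equivariant structure $\psi(a,b)/\psi(b,a)$. (The opposite convention inverts $\mu_{\psi,\sigma}$, which changes nothing below.) If $\sigma(b)\neq0$, then $b$ acts on $S^\sigma$ by a reflection. The character at $a$ of the resulting element of $R_A$ is the degree of this reflection on the $a$-fixed points, which is $-(-1)^{\sigma(a)}$.

\subsection{Balanced bimodules}
\label{sec:balanced}
In this subsection $q$ is arbitrary. Let $M\in\Rep(G\times H,\KU_q)$. By \S\ref{sec:gysin}, $F_M$ preserves perfect modules. Composition of such functors corresponds to the product $M\ast M'=(M\otimes M')^{hH}$ of bimodules, whose unit is the diagonal bimodule. We recover $M$ as $F_M(\KU_q[H])$, on which $H$ acts through right translations.

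Call $M$ \emph{balanced} if the action of $H$ induces an isomorphism of algebras
\[
\KU_q[H]\to\End_G(M).
\]
This is also a map of bimodules $\Delta_H\to M^\vee\ast M$. So if both $M$ and $M^\vee\in\Rep(H\times G,\KU_q)$ are balanced, then $F_M$ and $F_{M^\vee}$ are inverse equivalences.

By Tate vanishing, homotopy fixed points of perfect modules commute with the faithfully flat extension $\KU_q\to\KU$. So $M$ is balanced if and only if its extension to $\KU$ is.

\begin{lemma*}
Let $F:\Rep(H,\KU_q)\to\Rep(G,\KU_q)$ be any equivalence of $\infty$-categories. Then the bimodule $M=F(\KU_q[H])$ is balanced. If $F$ is linear, then $F^{-1}\cong F_{M^\vee}$.
\end{lemma*}

\begin{proof}
The functor $F$ shows that $\End_G(M)$ is even. It identifies the ring $\pi_0\End_G(M)$ with $\bZ_q[H]$, compatibly with the elements of $H$. The scalars of $\End_G(M)$ give a ring map from $\bZ_q$ to the center of $\bZ_q[H]$, possibly not the usual one. This center is a complete local ring, and its roots of unity of order prime to $p$ are those of $\bZ_q$. Our map permutes them, and they generate $\bZ_q$ topologically. So the map is an automorphism of $\bZ_q$ followed by the usual inclusion. Hence $H$ is a basis of $\pi_0\End_G(M)$ over the scalars, and $M$ is balanced.

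If $F$ is linear, then $F^{-1}(Y)\cong\Hom_H(\KU_q[H],F^{-1}Y)\cong\Hom_G(M,Y)=F_{M^\vee}(Y)$.
\end{proof}

\subsection{Monomial bimodules}
\label{sec:monobi}
We return to coefficients in $\KU$.

\begin{prop*}
A bimodule $M\in\Rep(G\times H)$ is balanced if and only if $M\cong\Ind_L^{G\times H}\lambda$, where $\lambda=\Sigma^i\lambda_\psi\otimes\lambda_\sigma$ and $(L,\mu_{\psi,\sigma})$ is nondegenerate. In that case $F_M$ and $F_{M^\vee}$ are inverse equivalences.
\end{prop*}

\begin{proof}
Suppose $M$ is balanced. Taking fixed points for the conjugation action of $H$ gives an isomorphism of algebras $\End_{G\times H}(M)\cong\KU[H]^{hH}$. The same holds for the balanced bimodule $\Delta_H$. So $\End_{G\times H}(M)$ is even, and
\begin{equation}
\label{eq:endM}
[M,M]\cong Z(\KU[H]).
\end{equation}
This algebra is positive by \S\ref{sec:center}. By the Theorem of \S\ref{intro:monomial} and by \S\ref{sec:lines}, $M\cong\Ind_L^{G\times H}\lambda$ with $\lambda$ of the stated form. Put $A=L\cap G$ and $B=L\cap H$.

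Since $W[H]$ is local, $M|_G$ is indecomposable. By the Mackey formula, $L$ projects onto $H$ and $M|_G=\Ind_A^G\lambda$. Applying the formula again,
\begin{equation}
\label{eq:mackey}
\End_G(M)\cong\bigoplus_{g\in A\backslash G/A}\Hom_{A\cap{}^gA}(\lambda,{}^g\lambda).
\end{equation}
Every summand is nonzero, by \S\ref{sec:gysin}. If $(g,h)\in L$, the endomorphism $h$ lies in the summand indexed by $g^{-1}$. As $H$ spans $\pi_*\End_G(M)$, every double coset meets the projection of $L$ to $G$. This projection contains $A$, so it is all of $G$.

Now let $L$ be any subgroup that projects onto both factors, and let $M=\Ind_L^{G\times H}\lambda$. Then $A$ and $B$ are normal, and \eqref{eq:mackey} is a grading by $G/A\cong H/B$. The map $\KU[H]\to\End_G(M)$ respects the gradings, and each component contains an invertible element coming from $H$. So the map is an isomorphism if and only if it is one on the identity components, that is, if and only if
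\[
W[B]\to R_A
\]
is bijective. By \eqref{eq:commutator}, this holds exactly when $b\mapsto\mu_{\psi,\sigma}(-,b)$ is a bijection from $B$ onto the set of all irreducible characters of $A$. This says that $A$ and $B$ are commutative and the pairing is perfect, which proves the first assertion.

We have $M^\vee=\Ind_L^{G\times H}\lambda^\vee$. Dualizing $\lambda$ inverts the pairing \eqref{eq:commutator}, and so does exchanging the roles of $G$ and $H$. So $M^\vee$ is balanced whenever $M$ is.
\end{proof}

Together with \S\ref{sec:balanced}, this proves the first assertion of the Theorem of \S\ref{intro:all}.

For the uniqueness assertion, suppose $\Ind_L\lambda\cong\Ind_{L'}\lambda'$. Comparing ranks gives $|L|=|L'|$. After restricting to $L$, the line $\lambda$ is a summand of a sum of modules $\Ind_{L\cap{}^gL'}^L{}^g\lambda'$, and these are indecomposable by \S\ref{sec:green}. So $\lambda$ is isomorphic to one of them, which forces $L={}^gL'$ and $\lambda\cong{}^g\lambda'$. Now apply the uniqueness in \S\ref{sec:lines}.

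\subsection{Proof of the Theorem of \S\ref{intro:iso}}
Suppose (3) holds. Davydov's criterion gives $(L,\psi)$ with $(L,\mu_{\psi,0})$ nondegenerate. The bimodule $\Ind_L^{G\times H}\lambda_\psi$ is defined over $\KU_q$. It and its dual are balanced, by \S\ref{sec:balanced} and \S\ref{sec:monobi}. This proves (2), and (2) implies (1).

Suppose (1) holds. By \S\ref{sec:balanced} there is a balanced bimodule over $\KU$. By \S\ref{sec:monobi} there are $L,\psi,\sigma$ such that $(L,\mu_{\psi,\sigma})$ is nondegenerate. If $\mu_{\psi,0}$ is also perfect, Davydov's criterion gives (3). This is automatic for odd $p$.

Otherwise $p=2$. Since $|A|=|B|$, there is an $a_0\neq1$ in $A$ with $\mu_{\psi,0}(a_0,-)=1$. The character
\[
\mu_{\psi,\sigma}(a_0,-)=(-1)^{\sigma(a_0)\sigma(-)}
\]
of $B$ is nontrivial. So $\sigma(a_0)\neq0$ and $\sigma|_B\neq0$, and $a_0$ has order two.

Let $L_0$, $A_0$ and $B_0$ be the kernels of $\sigma$ on $L$, $A$ and $B$. Then $A=\langle a_0\rangle\times A_0$, and $B_0$ is the annihilator of $a_0$ under $\mu_{\psi,\sigma}$. Thus $\mu_{\psi,\sigma}$ is perfect on $A_0\times B_0$, where it agrees with $\mu_{\psi,0}$. As $\sigma$ is nonzero on both $A$ and $B$, the group $L_0$ still projects onto $G$ and $H$. So $(L_0,\psi|_{L_0})$ satisfies Davydov's criterion. \qed

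\subsection{The Brauer--Picard group}
\label{sec:brpic}
For a finite semisimple $\bC$-linear category $\cM$, let $\KU(\cM)$ be its topological $K$-theory with scalars extended to $\KU$. It is the free $\KU$-module on the simple objects. It is functorial in $\cM$, and it carries Deligne products to tensor products. A $\Vect_\Gamma$-module structure on $\cM$ is the same as an action of $\Gamma$, and then $\KU(\cM)\in\Rep(\Gamma)$. The indecomposable module category attached to $(L,\psi)$ goes to $\Ind_L^\Gamma\lambda_\psi$.

Let $\cM^\Gamma$ be the category of equivariant objects. The natural map
\begin{equation}
\label{eq:completion}
\KU(\cM^\Gamma)\to\KU(\cM)^{h\Gamma}
\end{equation}
is an isomorphism. To see this, use a subnormal series to reduce to $|\Gamma|=p$. Then $H^2(\Gamma;\bC^*)=0$, so $\cM$ is a sum of copies of $\Vect_\Gamma$ and of $\Vect$ with the trivial action. The first case is clear, and the second is Atiyah's theorem.

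The relative tensor product of bimodule categories over $\Vect_H$ is $(\cM\boxtimes\cM')^H$ \cite[\S 3]{ENO}. By \eqref{eq:completion}, it is sent to $\KU(\cM)\ast\KU(\cM')$. So $(i,\cM)\mapsto\Sigma^iF_{\KU(\cM)}$ is a homomorphism from $\bZ/2\times\BrPic(\Vect_G)$ to the group of linear self-equivalences of $\Rep(G)$. When $p$ is odd we have $\sigma=0$, and both groups are parametrized by the same conjugacy classes of triples $(L,\psi,i)$. The homomorphism is therefore bijective. This completes the proof of the Theorem of \S\ref{intro:all}. \qed

\subsection{Homotopy categories}
\label{sec:homotopy}
Here and in \S\ref{sec:height} we use Weiss's theorem over $W$ \cite[Th.~1.2]{MSZ}. It says that a $W$-lattice for a $p$-group is a permutation module if it is free over a normal subgroup whose invariants form a permutation module. It has the well-known consequence
\begin{equation}
\label{eq:weiss}
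W[G]\cong W[H]\text{ as $W$-algebras}\quad\Longrightarrow\quad G\cong H.
\end{equation}
(Twist the isomorphism so that it preserves augmentations, and apply the theorem to the action of $G\times H$ on $W[G]$.)

\begin{prop*}
Let $p$ be odd. Suppose the homotopy categories of $\Rep(H)$ and $\Rep(G)$ are equivalent by a $W$-linear functor that commutes with $\Sigma$. Then $G$ and $H$ are categorically Morita equivalent.
\end{prop*}

\begin{proof}
By \S\ref{sec:center} and the Theorem of \S\ref{intro:monomial}, the images of $\KU[H]$ and $\one$ are monomial. Up to suspension they are $\KU(\cN)$ and $\KU(\cN')$, for indecomposable $\Vect_G$-module categories $\cN$ and $\cN'$.

Let $\cD$ be the category of module endofunctors of $\cN$. It is a fusion category of Frobenius--Perron dimension $|G|$, Morita equivalent to $\Vect_G$ \cite{EGNO}. Applying \eqref{eq:completion} to the category of all endofunctors of $\cN$ gives $K_0(\cD)\otimes W\cong W[H]$ as algebras. So $\cD$ has $|H|$ simple objects, and $|H|\leq|G|$. By symmetry $|H|=|G|$. Hence every simple object of $\cD$ has dimension one and is invertible.

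Since $\Hom_H(\KU[H],\one)$ has rank one, \eqref{eq:completion} also shows that the module functors from $\cN$ to $\cN'$ form a $\cD$-module category with one simple object. This trivializes the associator of $\cD$, so $\cD\cong\Vect_{H'}$ for some group $H'$. Now $W[H']\cong W[H]$, and $H'\cong H$ by \eqref{eq:weiss}.
\end{proof}

\subsection{Proof of the Theorem of \S\ref{intro:blocks}}
(1) Let $Q=(\bZ/p)^2$, let $I\subset\bF_p[Q]$ be the augmentation ideal, and let $A=\bF_p[Q]/I^2$. Put $G=A\rtimes Q$ and $H=A^\sharp\rtimes Q$. It is standard that such groups are categorically Morita equivalent \cite{Na}: take $L=(A\times A^\sharp)\rtimes Q$ with the cocycle
\[
\psi\bigl((a,\chi)g,(a',\chi')g'\bigr)=\chi(ga').
\]
So $\Rep(G,\KU_q)\cong\Rep(H,\KU_q)$.

For a finite $Q$-module $V$, the number of irreducible characters of $V\rtimes Q$ is the sum of the orders of the stabilizers, over the $Q$-orbits on $V^\sharp$. This equals
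\[
\frac1{|Q|}\sum_{g,g'\in Q}\bigl|(V^\sharp)^{\langle g,g'\rangle}\bigr|.
\]
A cyclic subgroup has equally many fixed points on $A$ and on $A^\sharp$, whereas $|A^Q|=p^2$ and $|(A^\sharp)^Q|=p$. So the centers of $\bF_q[G]$ and $\bF_q[H]$ have different dimensions. The center is a derived invariant \cite{Ri}.

(2) It is shown in \cite{GMR} that the following groups of order $2^9$ have isomorphic group algebras over $\bF_2$:
\begin{align*}
G&=\langle x,y,z\mid z=[y,x],\ x^{16}=y^8=z^4=1,\ z^x=z^y=z^{-1}\rangle,\\
H&=\langle a,b,c\mid c=[b,a],\ a^{16}=b^8=c^4=1,\ c^a=c^{-1},\ c^b=c\rangle.
\end{align*}
Suppose $\Rep(G,\KU_q)\cong\Rep(H,\KU_q)$. Then there is a balanced bimodule $M$ over $\KU$, and $M^\vee$ is also balanced. By \eqref{eq:endM}, the $W$-algebras $Z(\KU[G])$ and $Z(\KU[H])$ are isomorphic. This gives a bijection between the pairs $(u,\rho)$ for $G$ and those for $H$.

The two forms $\tau$ on this algebra are perfect, so they differ by a unit. Their values \eqref{eq:weights} are powers of $2$, so they are equal. The bijection therefore preserves the product of $\rho(1)$ with the size of the class of $u$.

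It also commutes with the Galois group of $\Omega$ over $W[1/2]$. This group surjects onto $\bZ_2^*$, and $\gamma\in\bZ_2^*$ acts by $(u,\rho)\mapsto(u^\gamma,{}^\gamma\rho)$ \cite[\S 3.8]{Tr}.

In $G$, the class of $y$ is $y\langle z\rangle$. So the pair $(y,1)$ has product $4$, and it is fixed by $\gamma=9$.

In $H$, the subgroup $H_0=\langle a^2,b,c\rangle$ is commutative of index two. So a pair with $u\in H_0$ has product at most $2$. If $u\notin H_0$, then $u$ maps to a generator under the homomorphism $H\to\bZ/16$ given by $a\mapsto1$, $b\mapsto0$. Thus $u^9$ is not conjugate to $u$. No pair for $H$ can correspond to $(y,1)$, a contradiction. \qed

\section{Representations at higher height}
\label{sec:height}

Let $\bE$ have height $n\geq2$. The difference from height one is that the nonzero $p$-torsion points of the formal group are no longer defined over a cyclotomic extension.

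\subsection{Central Euler classes}
\label{sec:central}
By Weierstrass preparation, $[p](x)$ is a unit times $xf(x)$. Here $f\in\bE_0[x]$ is monic of degree $p^n-1$, its other coefficients lie in $\fm$, and $f(0)$ is $p$ times a unit.

\begin{lemma*}
If $z$ is a central element of $\bE_0[H]$ with $zf(z)=0$, then $z=0$.
\end{lemma*}

\begin{proof}
The central characters of $H$ embed the center of $\bE_0[H]$ in a product of copies of the domain $W[\zeta][[u_1,\dots,u_{n-1}]]$, where $\zeta$ is a $p$-power root of unity. A nonzero component of $z$ would be a root of $f$. Setting all $u_i=0$ would give a root in $W[\zeta]$ of an Eisenstein polynomial of degree $p^n-1$. But the ramification index of $W[\zeta]$ divides $(p-1)p^m$ for some $m$, so it is not divisible by $p^n-1$.
\end{proof}

\subsection{Proof of the Theorem of \S\ref{intro:height}}
Let $N\in\Rep(G,\bE)$ be the image of $\bE[H]$ under a linear equivalence. Choose a series
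\[
G=G_0\supset G_1\supset\dots\supset G_r=1
\]
of normal subgroups of $G$, with successive indices $p$. Put $\Lambda_i=\pi_0\End_{G_i}(N)$, so that $\Lambda_0\cong\bE_0[H]$. We claim that for each $i$:
\begin{enumerate}
\item $\End_{G_i}(N)$ is even and $\Lambda_i$ has no $p$-torsion;
\item restriction $\Lambda_0\to\Lambda_i^G$ is bijective;
\item the transfer $\Lambda_i\to\Lambda_0$ is surjective.
\end{enumerate}
This is clear for $i=0$. Suppose it holds for some $i<r$, and choose a character of $G_i$ with kernel $G_{i+1}$. It is fixed by $G$, since a $p$-group acts trivially on a group of order $p$. So the image of its Euler class in $\Lambda_i$ is central and $G$-invariant. By (2), this image is the restriction of a central element $z\in\Lambda_0$, which satisfies $zf(z)=0$. By \S\ref{sec:central}, $z=0$. Now part (1) of \S\ref{sec:euler}, applied to $\End_{G_{i+1}}(N)$, gives the claim for $i+1$.

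Taking $i=r$, we find that the identity of $N$ is a transfer from the trivial group. As $\Lambda_0$ is local, $N$ is indecomposable. By \S\ref{sec:green}, $N\cong\Ind_1^GS$ for an indecomposable perfect $\bE$-module $S$.

The module $S^\vee\otimes S$ is a summand of $\End_G(N)$, so it is even and free. By the K\"unneth formula over $\bE/\fm$, the homotopy of $S\otimes\bE/\fm$ lies in degrees of one parity. Applying Nakayama's lemma along the regular sequence $p,u_1,\dots,u_{n-1}$, as in \cite[Prop.~8.4]{HS}, shows that $S$ is free. So $S$ is $\bE$ or $\Sigma\bE$, and $N$ is $\bE[G]$ or $\Sigma\bE[G]$.

Taking endomorphisms gives $\bE_0[H]\cong\bE_0[G]$. Setting all $u_i=0$ gives $W[H]\cong W[G]$, and $G\cong H$ by \eqref{eq:weiss}. Conversely, isomorphic groups have equivalent categories. \qed

\end{document}
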